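\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hp}{\hat{p}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\IC}{\mathrm{IC}}

\makeatletter
\newenvironment{protocol}[1][htb]{%
  \renewcommand{\ALG@name}{Protocol}\begin{algorithm}[#1]}{\end{algorithm}}
\makeatother

\title{A short proof of constant regret\\ for sequence prediction with limited advice}
\author{Claude}
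\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the prediction of an individual sequence with $K$ experts under an exp-concave loss of
bounded range, when the learner may combine two experts and observe $m\ge2$ losses in each round.
Saad and Blanchard proved that, with probability $1-\delta$, the regret can be kept of order
$(K/m)\log(K\delta^{-1})$ for any horizon, or $K^2\log(K\delta^{-1})$ if $m=2$ and the played experts
must be among the observed ones. We give a one-page proof of these bounds, for the same algorithms and
the whole original range of learning rates $\lambda$. It shows directly that the regret satisfies
$\E\exp(\lambda\cR_T/4)\le K^{1/4}$. The tools are a second-order bound on the exponential function,
the inequality of arithmetic and geometric means, and Markov's inequality. Applied to a different
sampling rule, the same proof replaces $K^2$ by $K$ in the coupled case, which settles a question of
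Saad and Blanchard up to the logarithmic factor.
\end{abstract}

\section{Introduction}

We work in the model of prediction with limited advice of \citet{SB23}, a budgeted form of
prediction with expert advice \citep[Chap.~2]{CBL06}. An outcome sequence $(y_t)$ in a set $\cY$ and
the forecasts $(F_{i,t})$ of $K\ge2$ experts, lying in a convex set $\cX$, are fixed before the game
starts. Write $[K]=\{1,\dots,K\}$ and $\ell_{i,t}=\ell(F_{i,t},y_t)$, where
$\ell:\cX\times\cY\to\mathbb{R}$ is the loss function. A learner who plays $z_t\in\cX$ in round $t$
has regret
\[
\cR_T=\sum_{t=1}^T\ell(z_t,y_t)-\min_{i\in[K]}\sum_{t=1}^T\ell_{i,t}.
\]
Protocol~\ref{prot} limits the number $p$ of experts that enter the play and the number $m\le K$ of
losses that are seen afterwards. Under the \emph{inclusion condition} ($\IC=\text{True}$), every played
expert uses up one observation. Smaller sets than allowed can always be padded with zero weights and
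ignored observations. All probabilities refer to the learner's randomization.

\begin{protocol}
\caption{The game with parameters $(p,m,\IC)$.}\label{prot}
\begin{algorithmic}
\FOR{$t=1,\dots,T$}
\STATE From past observations, select a set $S_t$ of at most $p$ experts and convex weights
$(\alpha_{i,t})_{i\in S_t}$.
\STATE Play $z_t=\sum_{i\in S_t}\alpha_{i,t}F_{i,t}$.
\STATE Select a set $C_t$ of at most $m$ experts, containing $S_t$ if $\IC=\text{True}$.
\STATE Observe $(\ell_{i,t})_{i\in C_t}$.
\ENDFOR
\end{algorithmic}
\end{protocol}

Our hypothesis on the loss is that of \citet{SB23}.

\begin{assumption}\label{assump}
There are $\eta,B>0$ such that, for every $y\in\cY$, the function $\exp(-\eta\ell(\cdot,y))$ is
concave on $\cX$, and $|\ell(z,y)-\ell(z',y)|\le B$ for all $z,z'\in\cX$.
\end{assumption}

Put $\bar\eta:=\min\{\eta,1/B\}$. Exp-concavity enters only through the next lemma, which says that
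averaging two forecasts gains a multiple of their squared loss difference. Its short proof is in
Appendix~\ref{app:mid}.

\begin{lemma}\label{lem:mid}
Suppose Assumption~\ref{assump} holds, and let $f=\ell(\cdot,y)$ for some $y\in\cY$. For all
$z,z'\in\cX$ and $\lambda\in(0,\bar\eta]$,
\[
\exp\Big(\lambda f\Big(\frac{z+z'}{2}\Big)\Big)\le
\exp\Big(\lambda\,\frac{f(z)+f(z')}{2}\Big)
\Big(1-\frac{\lambda\bar\eta}{9}\big(f(z)-f(z')\big)^2\Big).
\]
\end{lemma}

\begin{remark}
This is a multiplicative form of the first claim of Lemma~1.1 in \citet{SB23} (we use the numbering
of the arXiv version throughout). The constant stated there is too optimistic. For $f=-\log$ on
$[1,e]$, where $\eta=B=1$, it promises a gain of $2\log(3/2)\approx0.81$ from averaging the endpoints,
while the true gain is $\log\cosh(1/2)\approx0.12$. Our proof shows that their two high probability
theorems nevertheless hold as stated.
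\end{remark}

The main results of \citet{SB23} are their Theorems~4.1 and~4.2. We derive both from a single bound on
an exponential moment of the regret. Table~\ref{tab} lists the resulting rates.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Setting ($p=2$) & \citet{SB23} & \multicolumn{2}{c}{This paper}\\
\cmidrule(l){3-4}
 & & same algorithms & new sampling rule\\
\midrule
$m\ge3$, or $m=2$, $\IC=\text{False}$ & $K/m$ & $K/m$ [Thm~\ref{thm:free}] & $K/m$ [Thm~\ref{thm:coin}]\\
$m=2$, $\IC=\text{True}$ & $K^2$ & $K^2$ [Thm~\ref{thm:coupled}] & $K$ [Thm~\ref{thm:coin}]\\
\bottomrule
\end{tabular}
\caption{Order of the coefficient of $\log(K\delta^{-1})$ in regret bounds holding with probability
$1-\delta$, for fixed $\eta$ and $B$. The lower bound in expectation is of order $K/m$ in both rows.}
\label{tab}
\end{table}

Section~\ref{sec:related} reviews earlier work and the ideas we take from it.
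Section~\ref{sec:moment} states and proves the exponential moment bound, which is the core of the paper.
Section~\ref{sec:hp} applies it to three sampling rules, and Section~\ref{sec:lower} gives the
corresponding lower bound. The remaining verifications are in the appendix. No proof relies on a result
of \citet{SB23}.

\section{Discussion of related work}\label{sec:related}

\paragraph{Constant regret with full and limited information:}
When all experts can be combined and observed, exponentially weighted averaging has regret at most
$\log(K)/\eta$ \citep{KW99}. Fast rates with two experts were obtained by \citet{SB21} for i.i.d.\ data
and by \citet{SB23} for individual sequences. The proof in the latter paper is the only one we know for
the theorems considered here. It derives a version of Freedman's inequality by peeling over the
quadratic variation, and applies it to six martingales. One of them is built from the logarithm of the
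normalizing constant of the weights and needs a separate variance analysis. We keep their weight update
and their central idea, namely that the gain from playing a midpoint pays for the variance of the loss
estimates. What changes is that the fluctuations are combined within each round, so that none of the
six martingales has to be controlled.

\paragraph{Limited advice and $\cO(\sqrt T)$ regret:}
With $p=1$, the optimal regret is of order $\sqrt{KT/m}$ up to a logarithmic factor \citep{SBCA14}.
In that setting, \citet{TS18} estimate the difference between the loss of a uniformly drawn expert and
that of the played one. Following \citet{W17}, they add a second-order term to the exponent. The update
below uses the same kind of estimate, with the opposite sign for the second-order term.

\paragraph{High probability bounds through biased estimates:}
Optimistically biased estimates go back to EXP3.P \citep{ACFS02}. They are commonly analysed by showing
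that an exponential of the estimation error has mean at most one \citep{BCB12,N15}, and our treatment of
the factor $X_1$ below is an instance of this argument. The inequality $e^{x-x^2}\le1+x$ that it uses is
familiar from \citet{CMS07}. Moment generating functions are also the basis of the high probability
analysis of exponential weights by \citet{FRSS22}.

\paragraph{Gaining a variance term from two experts:}
An additive midpoint inequality for exp-concave losses appears in \citet[Lemma~1]{HZC23}, where it
offsets the variance of an online to batch conversion. A similar gain arises when the learner is told
in advance which of two actions is better \citep{BGIKM23}. \citet{DGLR26} show that it suffices to
collect this gain on a random subset of the rounds. Our third sampling rule is in the same spirit, and
its randomly timed observations resemble those of label efficient prediction \citep{CLS05}.

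\section{Main results: An exponential moment bound}\label{sec:moment}

Algorithm~\ref{alg} is the exponential weighting scheme of \citet{SB23} with the sampling step left
unspecified. In each round, a \emph{sampling rule} returns two experts $I_t,J_t$ to be played, a
reference expert $A_t$, and a set $\cU_t$ of experts to be compared with $A_t$.

\begin{algorithm}
\caption{Exponential weights on estimated loss differences.}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $\lambda>0$, $\rho\in(0,1]$, a sampling rule.
\STATE \textbf{Initialize:} $\hp_{i,1}=1/K$ for $i\in[K]$.
\FOR{$t=1,2,\dots$}
\STATE Draw $(I_t,J_t,A_t,\cU_t)$ by applying the sampling rule to $\hp_t$.
\STATE Play $z_t=\frac12(F_{I_t,t}+F_{J_t,t})$ and observe the losses of the experts in $\{A_t\}\cup\cU_t$.
\STATE For $i\in[K]$, set
\[
x_{i,t}=\frac{\lambda}{\rho}\,\ind(i\in\cU_t)\,(\ell_{i,t}-\ell_{A_t,t}),\qquad
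\hp_{i,t+1}=\frac{\hp_{i,t}\exp(-x_{i,t}+x_{i,t}^2)}{\sum_j\hp_{j,t}\exp(-x_{j,t}+x_{j,t}^2)}.
\]
\ENDFOR
\end{algorithmic}
\end{algorithm}

For $\rho,\kappa\in(0,1]$, call the rule \emph{$(\rho,\kappa)$-admissible} if in every round,
conditionally on the past:
\begin{itemize}
\item[(A1)] each of $I_t$, $J_t$ and $A_t$ has law $\hp_t$;
\item[(A2)] $\P(i\in\cU_t\mid A_t)=\rho$ for every $i$;
\item[(A3)] $\P(I_t=i,J_t=j)\ge\kappa\,\hp_{i,t}\hp_{j,t}$ for all $i\ne j$.
\end{itemize}
Nothing else is assumed about the joint law. The basic example is $I_t,J_t$ independent with law
$\hp_t$, $A_t=I_t$, and $\cU_t$ an independent uniform subset of fixed size; then $\kappa=1$.

\begin{theorem}\label{thm:moment}
Suppose Assumption~\ref{assump} holds and the sampling rule is $(\rho,\kappa)$-admissible. For any
$\lambda\in(0,\rho\kappa\bar\eta/32]$ and any $T\ge1$, the regret of Algorithm~\ref{alg} satisfies
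\[
\E\exp(\lambda\cR_T/4)\le K^{1/4}.
\]
Consequently $\E[\cR_T]\le\log(K)/\lambda$ and, for any $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:hp}
\cR_T\le\frac{\log K+4\log\delta^{-1}}{\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
The two consequences follow from the first claim by Jensen's and Markov's inequalities. To prove that
claim, let $k$ be a best expert over the $T$ rounds; it is not random. Define
\[
G_t:=\exp\big(\lambda(\ell(z_t,y_t)-\ell_{k,t})\big)\,\frac{\hp_{k,t}}{\hp_{k,t+1}},
\qquad\text{so that}\qquad
\prod_{t=1}^TG_t=\frac{e^{\lambda\cR_T}}{K\hp_{k,T+1}}\ge\frac{e^{\lambda\cR_T}}{K}.
\]
By the tower rule, it suffices to show that $G_t^{1/4}$ has conditional mean at most $1$ given the
past. Fix $t$, condition on the past, and drop the index $t$. Let $\sigma^2$ be the variance of
$i\mapsto\ell_i$ under $\hp$, and recall that $\sum_{i,j}\hp_i\hp_j(\ell_i-\ell_j)^2=2\sigma^2$.

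\medskip\noindent\emph{Two elementary facts.}
The power series of the exponential gives
\begin{equation}\label{eq:exp}
e^u\le1+u+(e-2)u^2\le1+u+\tfrac34u^2\qquad\text{for }|u|\le1.
\end{equation}
Since $|x_i|\le\lambda B/\rho\le1/32$, we have $\frac34(x_i-x_i^2)^2\le x_i^2$. Taking
$u=\pm(x_i-x_i^2)$ therefore yields
\begin{equation}\label{eq:two}
e^{x_i-x_i^2}\le1+x_i,\qquad e^{-x_i+x_i^2}\le1-x_i+2x_i^2.
\end{equation}
Moreover, by (A2),
\begin{equation}\label{eq:mom}
\E[x_i\mid A]=\lambda(\ell_i-\ell_A),\qquad
\E[x_i^2\mid A]=\frac{\lambda^2}{\rho}(\ell_i-\ell_A)^2.
\end{equation}

\noindent\emph{Four factors.}
Put $D:=\frac12(\ell_I+\ell_J)-\ell_A$. Inserting the update of $\hp_k$ and applying
Lemma~\ref{lem:mid} to the play, we get
\[
G\le
\underbrace{e^{x_k-x_k^2}\,e^{-\lambda(\ell_k-\ell_A)}}_{X_1}\cdot
\underbrace{\sum_i\hp_i\,e^{-x_i+x_i^2}}_{X_2}\cdot
\underbrace{e^{\lambda D}}_{X_3}\cdot
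\underbrace{\Big(1-\frac{\lambda\bar\eta}{9}(\ell_I-\ell_J)^2\Big)}_{X_4}.
\]
These factors are positive, so $G^{1/4}\le\frac14(X_1+X_2+X_3+X_4)$ by the inequality of arithmetic and
geometric means. Their dependence is now irrelevant, and only four means remain to be bounded.
\begin{enumerate}
\item By \eqref{eq:two} and \eqref{eq:mom}, $\E[X_1\mid A]\le(1+d)e^{-d}\le1$, where
$d=\lambda(\ell_k-\ell_A)$.
\item By \eqref{eq:mom} and $A\sim\hp$, we have $\sum_i\hp_i\E[x_i]=0$ and
$\sum_i\hp_i\E[x_i^2]=2\lambda^2\sigma^2/\rho$. Hence \eqref{eq:two} gives
$\E[X_2]\le1+4\lambda^2\sigma^2/\rho$.
\item By (A1), $\ell_I$, $\ell_J$ and $\ell_A$ have the same mean and the same standard deviation $\sigma$.
Thus $\E[D]=0$, and $\E[D^2]\le(2\sigma)^2$ by the triangle inequality in $L^2$. As
$|\lambda D|\le\lambda B\le1$, \eqref{eq:exp} gives $\E[X_3]\le1+3\lambda^2\sigma^2$.
\item By (A3), $\E[(\ell_I-\ell_J)^2]\ge2\kappa\sigma^2$. Hence
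$\E[X_4]\le1-\frac29\lambda\kappa\bar\eta\sigma^2$.
\end{enumerate}
Adding these bounds, and using $\lambda\le\lambda/\rho\le\kappa\bar\eta/32$, we conclude that
\[
4\,\E[G^{1/4}]\le4+\lambda\kappa\bar\eta\sigma^2\Big(\frac7{32}-\frac29\Big)\le4.\qedhere
\]
\end{proof}

\begin{remark}
The one-round bound holds for every fixed $k$, even if the forecasts and the outcome of round $t$ depend
on the earlier rounds. So $M_t=(G_1\cdots G_t)^{1/4}$ is a nonnegative supermartingale with $M_0=1$, and
Ville's inequality states that $\P(\sup_tM_t\ge a)\le1/a$ for such a process. Take $a=K/\delta$ and a
union bound over $k$. Then, also against an adaptive adversary, with probability at least $1-\delta$ we
have $\cR_T\le(5\log K+4\log\delta^{-1})/\lambda$ for all $T$ simultaneously.
\end{remark}

\section{Main results: High probability upper bounds}\label{sec:hp}

We now take $p=2$ and $2\le m\le K$, and specify the sampling step. With the first two rules below,
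Algorithm~\ref{alg} is exactly Algorithm~3, respectively Algorithm~4, of \citet{SB23}; see
Appendix~\ref{app:rules}. The third rule is new. We omit the round index.

\paragraph{Rule 1 ($m\ge3$, or $m=2$ and $\IC=\text{False}$):}
Let $\tilde m=\max\{m-2,1\}$ and $\rho=\tilde m/K$. Draw independently $I\sim\hp$, $J\sim\hp$ and a
uniform subset $\cU\subseteq[K]$ of size $\tilde m$, and set $A=I$. The observed set is
$C=\{I,J\}\cup\cU$ if $m\ge3$, and $C=\{I\}\cup\cU$ if $m=2$.

\paragraph{Rule 2 ($m=2$ and $\IC=\text{True}$):}
Let $\rho=1/K$. Draw independently $A\sim\hp$ and a uniform $A'\in[K]$, and set $\cU=\{A'\}$ and
$C=\{A,A'\}$. Given $(A,A')$, draw $I$ and $J$ independently from $\hp$ conditioned on the set $C$.

\paragraph{Rule 3 (any $m\ge2$, either value of $\IC$):}
Let $\rho=(m-1)/(2K)$. Draw $I\sim\hp$, set $A=I$, and toss an independent fair coin. On heads, draw an
independent $J\sim\hp$ and set $\cU=\emptyset$. On tails, set $J=I$ and draw an independent uniform
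subset $\cU\subseteq[K]$ of size $m-1$. In both cases $C=\{I,J\}\cup\cU$ has at most $m$ elements and
contains the played experts.

\medskip
The learning rates of \citet{SB23} are expressed through the constant
\[
\bar\lambda:=\min\Big\{\frac{4\log(1+\eta^2B^2/2)}{\eta B^2},\ \frac1B\Big\}.
\]
The three theorems below are proved in Appendix~\ref{app:rules} by checking (A1)--(A3).

\begin{theorem}\label{thm:free}
Suppose Assumption~\ref{assump} holds, and that $m\ge3$, or $m=2$ and $\IC=\text{False}$. For any
$\lambda\in\big(0,\frac{m-1}{128K}\bar\lambda\big)$ and $\delta\in(0,1)$, Algorithm~\ref{alg} with Rule~1
satisfies \eqref{eq:hp} with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}\label{thm:coupled}
Suppose Assumption~\ref{assump} holds, and that $m=2$ and $\IC=\text{True}$. For any
$\lambda\in\big(0,\frac{\bar\lambda}{352K^2}\big)$ and $\delta\in(0,1)$, Algorithm~\ref{alg} with Rule~2
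satisfies \eqref{eq:hp} with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}\label{thm:coin}
Suppose Assumption~\ref{assump} holds, and let $m\ge2$ and $\IC$ be arbitrary. For
$\lambda=\frac{m-1}{128K}\bar\eta$ and any $\delta\in(0,1)$, Algorithm~\ref{alg} with Rule~3 satisfies,
with probability at least $1-\delta$,
\[
\cR_T\le\frac{128K}{(m-1)\bar\eta}\big(\log K+4\log\delta^{-1}\big).
\]
\end{theorem}

\paragraph{Discussion}
Under the hypotheses of Theorems~\ref{thm:free} and~\ref{thm:coupled}, Theorems~4.1 and~4.2 of
\citet{SB23} assert that, with probability at least $1-8\delta$,
\[
\cR_T\le\frac c\lambda\log\frac{\bar\lambda K}{\lambda\delta},
\qquad\text{respectively}\qquad
\cR_T\le c\Big(\frac1\lambda+\frac K{\bar\lambda}\Big)\log\frac{\bar\lambda K}{\lambda\delta},
\]
for a numerical constant $c$. Since $\lambda<\bar\lambda$, inequality \eqref{eq:hp} implies both, with
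$c=4$ and failure probability $\delta$. As in the original, the algorithms use neither $T$ nor $\delta$.

Theorem~\ref{thm:moment} also locates the extra factor $K$ of the coupled case. The rate is governed by
$1/(\rho\kappa)$. Rule~2 explores and averages within the same pair of experts, and has $\rho=\kappa=1/K$.
Rule~3 does these two things in different rounds, which costs only a factor $2$ in each of $\rho$ and
$\kappa$. For $p=m=2$ and $\IC=\text{True}$ its regret is $\cO(K\log(K\delta^{-1}))$. This removes the
factor $K$ gap raised in the first open question of \citet[Section~6]{SB23}.

\section{Lower bound}\label{sec:lower}

The rate $K/m$ cannot be improved. This is Theorem~5.1 of \citet{SB23}, proved there with information
theoretic tools. Appendix~\ref{app:lower} gives a counting argument.

\begin{theorem}\label{thm:lower}
Let $\ell(z,y)=(z-y)^2$ on $\cX=\cY=[0,1]$. For all $p$, $m$, $\IC$ and $T$, and every strategy in
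Protocol~\ref{prot}, there is a sequence of forecasts and outcomes on which
\[
\E[\cR_T]\ge\frac1{32}\min\Big\{T,\frac Km\Big\}.
\]
\end{theorem}

\section{Discussion and open questions}

\begin{itemize}
\item For every $m\ge2$, with or without the inclusion condition, the upper and lower bounds on the
expected regret now differ by a factor of order $\log K$. We do not determine the exact order.
\item The range $B$ is used in Lemma~\ref{lem:mid} and to keep the arguments of \eqref{eq:exp} small.
Our proof does not answer the question of \citet{SB23} whether a known bound on the range is necessary.
\end{itemize}

\appendix
\bigskip
\noindent{\bf\Large Appendix: remaining proofs}

\section{Proof of Lemma~\ref{lem:mid}}\label{app:mid}

The function $e^{-\bar\eta f}=(e^{-\eta f})^{\bar\eta/\eta}$ is concave, because $\bar\eta/\eta\le1$.
Put $\Delta=f(z)-f(z')$ and $v=\bar\eta^2\Delta^2$, so that $v\le1$. Concavity at the midpoint and
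$\cosh u\ge1+u^2/2$ give
\[
\exp\Big(\bar\eta f\Big(\frac{z+z'}2\Big)-\bar\eta\,\frac{f(z)+f(z')}2\Big)
\le\frac1{\cosh(\bar\eta\Delta/2)}\le1-\frac v{8+v}\le1-\frac v9.
\]
Raise both sides to the power $a=\lambda/\bar\eta\in(0,1]$ and use $(1-v/9)^a\le1-av/9$. \qed

\section{Proof of Theorems~\ref{thm:free}, \ref{thm:coupled} and~\ref{thm:coin}}\label{app:rules}

\paragraph{Identification of the algorithms.}
Algorithms~3 and~4 of \citet{SB23} sample by Rules~1 and~2. In round $t$ they multiply the weight of
expert $i$ by $\exp(-\lambda\hat\ell_{i,t}+\lambda^2\hat v_{i,t})$, where
\[
\hat\ell_{i,t}=\ell_{A_t,t}+\rho^{-1}\ind(i\in\cU_t)(\ell_{i,t}-\ell_{A_t,t}),\qquad
\hat v_{i,t}=(\hat\ell_{i,t}-\ell_{A_t,t})^2.
\]
This multiplier equals $\exp(-\lambda\ell_{A_t,t})\exp(-x_{i,t}+x_{i,t}^2)$. The first factor does not
depend on $i$, so the normalized weights are those of Algorithm~\ref{alg}.

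\medskip
By Theorem~\ref{thm:moment}, it remains to find $\kappa$ for each rule and to check that
$\lambda\le\rho\kappa\bar\eta/32$. Note that $\log(1+u)\le u$ gives
$\bar\lambda\le\min\{2\eta,1/B\}\le2\bar\eta$.

\paragraph{Rule 1.}
Conditions (A1)--(A3) hold with $\kappa=1$ by independence. Since $m-1\le2\tilde m$,
\[
\lambda<\frac{m-1}{128K}\,\bar\lambda\le\frac{2\tilde m\cdot2\bar\eta}{128K}=\frac{\rho\kappa\bar\eta}{32}.
\]

\paragraph{Rule 2.}
Condition (A2) holds because $A'$ is uniform and independent of $A$. For $i\ne j$ we have
$\P(A=i,A'=j)=\hp_i/K$. Thus the event $C=\{i,j\}$ has probability $(\hp_i+\hp_j)/K$, and on this event
$A=i$ with conditional probability $\hp_i/(\hp_i+\hp_j)$. So $I$, $J$ and $A$ have the same conditional
law given $C$ (trivially so if $C$ is a singleton), and (A1) follows from $A\sim\hp$. Next, for $i\ne j$,
\[
\P(I=i,J=j)=\frac{\hp_i+\hp_j}{K}\cdot\frac{\hp_i\hp_j}{(\hp_i+\hp_j)^2}\ge\frac{\hp_i\hp_j}{K},
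\]
which is (A3) with $\kappa=1/K$. Finally,
$\lambda<\bar\lambda/(352K^2)\le\bar\eta/(176K^2)\le\rho\kappa\bar\eta/32$.

\paragraph{Rule 3.}
On either side of the coin, $I$, $J$ and $A$ have law $\hp$, which gives (A1). The set $\cU$ is
independent of $A$ and contains a given expert with probability $\frac12\cdot\frac{m-1}K=\rho$, which
gives (A2). The outcome heads alone gives (A3) with $\kappa=1/2$. Finally,
$\rho\kappa\bar\eta/32=\frac{m-1}{128K}\bar\eta=\lambda$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $y_t=0$ for all $t$. In instance $k\in[K]$, expert $k$ always forecasts $0$ and the others always
forecast $1$. The regret is then $\sum_t(1-\alpha_{k,t})^2$, where $\alpha_{k,t}=0$ if $k\notin S_t$.

Fix the learner's random seed and consider the reference run in which every observed loss is $1$. If
expert $k$ is not observed before round $t$ in this run, then the learner uses the same weights in
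round $t$ of instance $k$ as in the reference run. For $t\le\lceil K/(2m)\rceil$, the number $N$ of such
experts is at least $K-m(t-1)>K/2$, and in particular $N\ge2$. At most one of them has weight above $1/2$
in round $t$ of the reference run. Hence at least $N-1\ge K/4$ instances incur a loss of at least $1/4$
in round $t$, and the loss in that round, averaged over $k$, is at least $1/16$.

Summing over $t\le\min\{T,\lceil K/(2m)\rceil\}$ and integrating over the seed, the average over $k$ of
$\E[\cR_T]$ is at least $\frac1{32}\min\{T,K/m\}$. Some instance attains at least this average. \qed

\end{document}
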